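# THE FIRST CHERN FORM OF A LOOP GROUP, SEEN FROM THE DISC

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an elementary proof of the theorem of Freed and of Cardona, Ducourtioux, Magnot and Paycha which identifies the weighted first Chern form of the based loop group with its Kähler form, and with the pull-back of the cocycle of the restricted linear algebra. After harmonic extension to the disc, the Kähler connection is a Toeplitz operator on the Bergman space. The Lie algebra trace of its curvature is then a sum of positive operators, whose traces telescope. The same computation on the Hardy space gives the cocycle. The proof covers all diagonal weights and all loops of class $H^{1/2}$.

## Résumé

Nous démontrons de façon élémentaire le théorème de Freed et de Cardona, Ducourtioux, Magnot et Paycha qui identifie la première forme de Chern pondérée du groupe des lacets pointés à sa forme de Kähler et à l'image réciproque du cocycle de l'algèbre linéaire restreinte. Par prolongement harmonique au disque, la connexion devient un opérateur de Toeplitz sur l'espace de Bergman. Un argument de positivité et une somme télescopique permettent de conclure, pour tout poids diagonal et tous les lacets de classe $H^{1/2}$.

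## Introduction

Let $G$ be a compact semi-simple Lie group. The group of based loops in $G$ carries a left invariant Kähler metric of Sobolev order $1/2$, with connection $\phi$, curvature $\Omega$ and Kähler form $\omega$. The curvature is not trace-class. Freed [F, Theorem 2.20] showed that it becomes so after taking the trace over the Lie algebra, and that the resulting two step trace is a multiple of $\omega$. Cardona, Ducourtioux, Magnot and Paycha recast this in terms of weighted traces. The main theorem of their paper [CDMP, Propositions 6 and 8] says that, for a diagonal weight $Q$, the first Chern form $r_1^Q=\operatorname{tr}^Q\Omega$ is closed and satisfies

$$r_1^Q=\phi^*c_R^Q=\operatorname{ad}^*\lambda^D=-i\omega .$$

Here $c_R^Q$ is the weighted Radul cocycle and $\lambda^D$ is the cocycle of the restricted linear algebra. This is the statement we prove, as Proposition 2 below. No result of [F] or [CDMP] is used.

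In those papers the connection is extracted from the Koszul formula, and symbol calculus shows that the Lie algebra trace of $\Omega$ has order $-2$. Its trace is then evaluated on Fourier modes. The cocycle $\lambda^D$ requires a Hilbert–Schmidt estimate and a second Fourier computation. Spera and Wurzbacher [SW] reach Freed's formula through a Grassmannian embedding. Paycha and Rosenberg [PR] give another proof of closedness, and [Pa] treats it by means of conditionally trace-class operators.

The first part of the present paper (sections 1 and 2) contains the analysis, which comes down to one trace formula. The trace-class property follows from $|u|=|\bar u|$, with no symbol calculus. The formula holds on the Bergman and Hardy spaces at once. The second part (sections 3 and 4) contains the geometry. The Leibniz rule and Green's formula identify the connection with a Bergman Toeplitz operator. The Chern form and the cocycle $\operatorname{ad}^*\lambda^D$ are then the two cases of the trace formula. Since no symbols occur, unbounded loops of class $H^{1/2}$ are handled along with smooth ones.

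Several ingredients are classical. The two step trace and its evaluation on Fourier modes are Freed's. The trace formula (Lemma 2) belongs to the theory of Helton–Howe [HH] and Berger–Shaw [BS]; see [AFP] for the Bergman case and [PS, Chapter 6] for the Hardy case. We prove it in full. Tangent vectors to the loop group are viewed as one-forms on the disc in gauge theory [Do] and in [Pi]. Our contribution is to write the connection in this picture, so that the whole theorem reduces to Lemma 2. We have not found this reduction in the literature.

## 1. Diagonal weights

*We fix notation, and check that a diagonal weight plays no role once the Lie algebra trace of an operator is trace-class.*

• *Loops*

Let $\mathfrak g$ be the complexified Lie algebra of $G$, with the bilinear form $\langle a,b\rangle=-\operatorname{tr}(\operatorname{ad}_a\operatorname{ad}_b)$. Let $(c_\alpha)$ be an orthonormal basis of the compact real form. Each $\operatorname{ad}_{c_\alpha}$ is antisymmetric, so

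$$\operatorname{tr}\operatorname{ad}_{c_\alpha}=0,\qquad \operatorname{tr}(\operatorname{ad}_{c_\alpha}\operatorname{ad}_{c_\beta})=-\delta_{\alpha\beta}.\tag{1.1}$$

With $z=e^{it}$, we write a $\mathfrak g$-valued loop as $X=\sum_n X_nz^n=\sum_\alpha x^\alpha c_\alpha$. It is of class $H^{1/2}$ when $\sum_n|n|\,|X_n|^2<\infty$. We set $D=z\,d/dz$ and

$$\omega(X,Y)=\frac1{2\pi}\int_0^{2\pi}\langle\dot X,Y\rangle\,dt=i\sum_{n\in\mathbb Z}n\langle X_n,Y_{-n}\rangle .\tag{1.2}$$

Hermitian products are denoted by $(\cdot,\cdot)$.

• *Weighted traces*

A *diagonal weight* is an operator $Q=Q_1\otimes1_{\mathfrak g}$, where $Q_1$ is a positive self-adjoint elliptic pseudo-differential operator (P.D.O.) of order $q>0$ acting on functions. If $Q_1$ has a kernel, the projection onto it is added to $Q_1$. We use the following standard facts [Sh]. There is an $L^2$-orthonormal basis of smooth eigenfunctions $f_j$ of $Q_1$, with eigenvalues $\nu_j\asymp j^q$, and $\|Q_1^{\sigma/q}f\|_{L^2}$ is equivalent to the $H^\sigma$ norm.

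Let $A$ be a continuous linear map from smooth $\mathfrak g$-valued loops to $\mathfrak g$-valued distributions. It is a matrix $(A_{\alpha\beta})$ of scalar operators, and we put $\operatorname{tr}_{\mathfrak g}A=\sum_\alpha A_{\alpha\alpha}$. In the basis $f_jc_\alpha$, for $\operatorname{Re}s$ large,

$$\operatorname{tr}(AQ^{-s})=\sum_j\nu_j^{-s}\big((\operatorname{tr}_{\mathfrak g}A)f_j,f_j\big)_{L^2}.\tag{1.3}$$

For a classical P.D.O., the *weighted trace* $\operatorname{tr}^QA$ is the finite part at $s=0$ of the meromorphic continuation of (1.3). If the series converges for $\operatorname{Re}s>0$ and has a limit as $s\downarrow0$, the finite part is this limit. We also denote the limit by $\operatorname{tr}^QA$ when the coefficients of $A$ are not smooth.

**Lemma 1.** *If $K=\operatorname{tr}_{\mathfrak g}A$ extends to a trace-class operator on $H^\sigma(S^1)$ for some $\sigma\ge0$, then $\operatorname{tr}^QA=\operatorname{tr}K$ for every diagonal weight $Q$.*

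**Proof.** Give $H^\sigma$ the equivalent norm $\|Q_1^{\sigma/q}f\|_{L^2}$. The numbers $(Kf_j,f_j)_{L^2}$ are the diagonal entries of $K$ in the orthonormal basis $\nu_j^{-\sigma/q}f_j$. They are therefore absolutely summable, with sum $\operatorname{tr}K$. Let $s\downarrow0$ in (1.3) and use dominated convergence. •

## 2. A trace formula for Toeplitz operators

*This section contains the one computation on which the theorem rests.*

• *Bergman and Hardy spaces*

Let $\mu$ be either normalized area on the unit disc or normalized arc length on the circle. Let $\mathcal A\subset L^2(\mu)$ be the closure of the polynomials in $z$. It is the Bergman space in the first case and the Hardy space in the second. Let $P$ be the orthogonal projection onto $\mathcal A$. The functions $e_k=z^k/\|z^k\|$, $k\geq0$, form an orthonormal basis of $\mathcal A$.

For a function $x$ on the circle, let $\tilde x$ be its harmonic extension to the disc, with $\tilde x=x$ on the circle. The *Toeplitz operator* with symbol $x$ is $T_xf=P(\tilde xf)$. If $x$ is bounded, so is $T_x$, and $T_x^*=T_{\bar x}$.

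A function of class $H^{1/2}$ may be unbounded. In general we therefore test on holomorphic functions $f,h$ which are smooth on the closed disc, and set

$$(T_xf,h)=\int\tilde xf\bar h\,d\mu\quad(x\in L^1),\qquad (T_xT_yf,h)=(T_yf,T_{\bar x}h)\quad(x,y\in L^2).\tag{2.1}$$

These forms are bounded by a constant times $\sup|f|\sup|h|$, so they define operators with values in distributions. For bounded symbols they are the usual operators.

**Lemma 2.** *For either measure and for $x,y\in H^{1/2}(S^1)$, the commutator $[T_x,T_y]$ extends to a trace-class operator on $\mathcal A$, and*

$$\operatorname{tr}[T_x,T_y]=-\sum_{n\in\mathbb Z}n\,x_ny_{-n}.\tag{2.2}$$

**Proof.** If $\tilde x,\tilde y$ are both holomorphic or both antiholomorphic, then $(T_xT_yf,h)=\int\tilde x\tilde yf\bar h\,d\mu$. In that case the commutator and the right side of (2.2) both vanish. By bilinearity, antisymmetry and polarization, it remains to treat $x=\bar u$, $y=u$, where $u=\sum_{n\ge0}u_nz^n$.

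Put $\Gamma f=(1-P)(\bar uf)$. Since $|u|=|\bar u|$,

$$([T_{\bar u},T_u]f,h)=(uf,uh)-\big(P(\bar uf),P(\bar uh)\big)=(\Gamma f,\Gamma h).\tag{2.3}$$

It suffices to show that $\sum_k\|\Gamma e_k\|^2=\sum_nn|u_n|^2$. Indeed, $\Gamma$ then extends to a Hilbert–Schmidt operator, and the commutator $\Gamma^*\Gamma$ has the trace required by (2.2).

For fixed $k$, the functions $(1-P)(\bar z^ne_k)$ transform under distinct characters of the rotation group, so they are orthogonal. Hence

$$\sum_k\|\Gamma e_k\|^2=\sum_n|u_n|^2\sum_k\|(1-P)(\bar z^ne_k)\|^2.\tag{2.4}$$

Fix $n$. Set $t_k=\|z^ne_k\|^2$ for $k\ge0$ and $t_k=0$ for $k<0$. For $k\geq0$, $t_k$ equals $(k+1)/(k+n+1)$ for area and $1$ for arc length, so $t_k\to1$ in both cases.

The projection $P(\bar z^ne_k)$ is zero if $k<n$. Otherwise it is a multiple of $e_{k-n}$, of norm $|(e_k,z^ne_{k-n})|=\|z^ne_{k-n}\|$. By Pythagoras' theorem, the inner sum in (2.4) is

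$$\sum_{k\ge0}(t_k-t_{k-n})=\lim_{N\to\infty}\ \sum_{N-n<k\le N}t_k=n.\qquad\bullet$$

• *Lie algebra valued symbols*

For a loop $X$, let $T_X=\sum_\alpha T_{x^\alpha}\otimes\operatorname{ad}_{c_\alpha}$ act on $\mathcal A\otimes\mathfrak g$, so that $T_Xf=P[\tilde X,f]$.

**Proposition 1.** *For either measure and for $X,Y\in H^{1/2}(S^1,\mathfrak g)$, we have $\operatorname{tr}_{\mathfrak g}T_{[X,Y]}=0$, and $\operatorname{tr}_{\mathfrak g}[T_X,T_Y]$ is trace-class with trace $-i\omega(X,Y)$.*

**Proof.** The loop $[X,Y]$ is integrable, so $T_{[X,Y]}$ is defined by (2.1). By (1.1),

$$\operatorname{tr}_{\mathfrak g}T_{[X,Y]}=0,\qquad\operatorname{tr}_{\mathfrak g}[T_X,T_Y]=-\sum_\alpha[T_{x^\alpha},T_{y^\alpha}].\tag{2.5}$$

By Lemma 2, the last operator is trace-class with trace $\sum_nn\langle X_n,Y_{-n}\rangle=-i\omega(X,Y)$. •

From now on we write $T^B$ in the Bergman case and $T^H$ in the Hardy case.

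## 3. The Kähler connection on the based loop group

*On the disc, the Levi-Civita connection is the pointwise bracket followed by an orthogonal projection.*

• *Loops as harmonic one-forms*

As a vector space, we identify the Lie algebra of based loops with loops modulo constants. Its complexified $H^{1/2}$ completion is $H_+\oplus H_-$, where $H_+$ is spanned by the positive Fourier modes and $H_-$ by the negative ones. The left invariant metric and complex structure are

$$g(Y,Z)=\sum_n|n|\langle Y_n,Z_{-n}\rangle,\qquad J=\pm i\ \text{ on }H_\pm,$$

so that $\omega=g(J\cdot,\cdot)$.

The map $Y\mapsto d\tilde Y$ identifies $H_+\oplus H_-$ with the square integrable $\mathfrak g$-valued harmonic (closed and coclosed) one-forms on the disc. It takes $g$ to $1/2\pi$ times the $L^2$ product. It takes $H_+$ to the holomorphic forms and $H_-$ to the antiholomorphic ones. In particular, $\partial W=d\tilde W/dz$ defines a unitary map from $H_+$ onto the $\mathfrak g$-valued Bergman space. Let $\Pi$ be the orthogonal projection of $L^2$ one-forms onto harmonic ones.

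• *The connection*

We write a left invariant connection as $\nabla_XY=\theta(X)Y$ on left invariant vector fields. In the next lemma, loops are bounded and of class $H^{1/2}$. This includes smooth loops and loops of class $H^\sigma$ with $\sigma>1/2$.

**Lemma 3.** *The Levi-Civita connection of $g$ is given by*

$$d\big(\widetilde{\theta(X)Y}\big)=\Pi\,[\tilde X,d\tilde Y].\tag{3.1}$$

*It commutes with $J$, and $\omega$ is closed. The restriction of $\theta(X)$ to $H_+$ is*

$$\phi(X)=\partial^{-1}\,T^B_X\,\partial.\tag{3.2}$$

**Proof.** Define $\theta$ by (3.1). It preserves $g$, because $\operatorname{ad}_{\tilde X}$ is pointwise antisymmetric and $\Pi$ is an orthogonal projection.

Let $F=[\tilde X,\tilde Y]$. It has square integrable gradient and boundary value $[X,Y]$. The Leibniz rule gives

$$[\tilde X,d\tilde Y]-[\tilde Y,d\tilde X]=dF.$$

The function $F-\widetilde{[X,Y]}$ vanishes on the boundary. By Green's formula, its differential is orthogonal to all harmonic forms, so $\Pi\,dF=d\widetilde{[X,Y]}$. Thus $\theta(X)Y-\theta(Y)X=[X,Y]$. Being metric and torsion free, $\theta$ is the Levi-Civita connection.

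Both $\operatorname{ad}_{\tilde X}$ and $\Pi$ preserve the type of a one-form, so $\theta(X)$ commutes with $J$. Hence $\omega$ is parallel for a torsion free connection, and is therefore closed. Finally $\Pi(f\,dz)=(Pf)\,dz$ with $P$ the Bergman projection, which gives (3.2). •

For an arbitrary loop of class $H^{1/2}$, we define $\phi(X)$ and products of two such operators by (3.2) and (2.1). This is the continuous extension from smooth loops.

*Remark.* For $a,c\in\mathfrak g$, $n\ge0$ and $k\ge1$, formula (3.2) reads

$$\phi(az^n)(cz^k)=\frac{k}{k+n}[a,c]z^{k+n},\qquad\phi(az^{-n})(cz^k)=\begin{cases}[a,c]z^{k-n}&k>n,\\0&k\le n.\end{cases}\tag{3.3}$$

So $\phi$ is the connection of [CDMP, Lemma 7].

## 4. The first Chern form

*We apply Proposition 1 twice, once for each measure.*

• *The Chern form and the two cocycles*

Operators on a span of Fourier modes are extended by zero on the other modes. The curvature and the weighted first Chern form are

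$$\Omega(X,Y)=[\phi(X),\phi(Y)]-\phi([X,Y]),\qquad r_1^Q(X,Y)=\operatorname{tr}^Q\Omega(X,Y).$$

The cocycles of [CDMP, (2.1) and (4.1)] are

$$c_R^Q(A,B)=\operatorname{tr}^Q[A,B],\qquad\lambda^D(A,B)=\operatorname{tr}^{|D|}\big([A_{++},B_{++}]-[A,B]_{++}\big),$$

where $A_{++}$ is the compression of $A$ to the $\mathfrak g$-valued Hardy space.

**Proposition 2.** *Let $Q$ be any diagonal weight and let $X,Y\in H^{1/2}(S^1,\mathfrak g)$. Then $\operatorname{tr}_{\mathfrak g}\Omega(X,Y)$ is trace-class, and*

$$r_1^Q(X,Y)=\operatorname{tr}\big(\operatorname{tr}_{\mathfrak g}\Omega(X,Y)\big)=c_R^Q\big(\phi(X),\phi(Y)\big)=\lambda^D(\operatorname{ad}_X,\operatorname{ad}_Y)=-i\omega(X,Y).$$

*In particular, $r_1^Q$ is closed and does not depend on the diagonal weight.*

**Proof.** By (3.2), the unitary map $\partial$, which acts on the scalar factor only, carries $\Omega(X,Y)$ to

$$[T^B_X,T^B_Y]-T^B_{[X,Y]}.$$

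By Proposition 1, the operators $\Omega(X,Y)$ and $[\phi(X),\phi(Y)]$ have the same Lie algebra trace. It is trace-class on $H^{1/2}(S^1)$, with trace $-i\omega(X,Y)$. Lemma 1 with $\sigma=1/2$ shows that the first three expressions equal $-i\omega(X,Y)$.

Next, $(\operatorname{ad}_X)_{++}=T^H_X$ and $[\operatorname{ad}_X,\operatorname{ad}_Y]=\operatorname{ad}_{[X,Y]}$. So $\lambda^D(\operatorname{ad}_X,\operatorname{ad}_Y)$ is the $|D|$-weighted trace of

$$[T^H_X,T^H_Y]-T^H_{[X,Y]}.$$

The weight $|D|$ is diagonal. Proposition 1 and Lemma 1 with $\sigma=0$ again give $-i\omega(X,Y)$. Closedness follows from Lemma 3. •

• *Remarks*

The following comments are not needed for the proof.

1) The value of $\operatorname{ad}^*\lambda^D$ does not change if the constants are placed on the negative side of the polarization. Indeed, the two compressions of $\operatorname{ad}_X$ are conjugate under multiplication by $z$.

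2) For $U\in H_+$, formulas (2.3) and (2.5) show that $\operatorname{tr}_{\mathfrak g}\Omega(U,\bar U)$ is a *positive* operator. Its trace norm is exactly $g(U,\bar U)$.

3) The hypothesis that $Q$ is diagonal, in force throughout [CDMP, sections 8 and 9], cannot be dropped. By (3.3), $\Omega(az,bz^{-1})$ acts on $z^k\mathfrak g$ as

$$-\frac1k\operatorname{ad}_{[a,b]}-\frac1{k(k+1)}\operatorname{ad}_b\operatorname{ad}_a .$$

Take $c$ in the compact real form, and a weight equal to $D^2\otimes\exp(i\operatorname{ad}_c)$ on $H_+$. Using $\sum_k k^{-1-2s}=1/(2s)+O(1)$, we find

$$\operatorname{tr}^Q\Omega(az,bz^{-1})=\langle a,b\rangle-\tfrac i2\langle[a,b],c\rangle,$$

whereas $-i\omega(az,bz^{-1})=\langle a,b\rangle$.

## REFERENCES

[AFP] J. Arazy, S. Fisher, J. Peetre, *Hankel operators on weighted Bergman spaces*, Amer. J. Math. **110**, 989–1053 (1988)

[BS] C. Berger, B. Shaw, *Selfcommutators of multicyclic hyponormal operators are always trace class*, Bull. Amer. Math. Soc. **79**, 1193–1199 (1973)

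[CDMP] A. Cardona, C. Ducourtioux, J.-P. Magnot, S. Paycha, *Weighted traces on algebras of pseudo-differential operators and geometry on loop groups*, arXiv:math/0001117 (2000)

[Do] S. Donaldson, *Boundary value problems for Yang–Mills fields*, J. Geom. Phys. **8**, 89–122 (1992)

[F] D. Freed, *The geometry of loop groups*, J. Differential Geom. **28**, 223–276 (1988)

[HH] J. W. Helton, R. Howe, *Integral operators: commutators, traces, index and homology*, in Lecture Notes in Mathematics **345**, Springer (1973)

[Pa] S. Paycha, *Chern–Weil calculus extended to a class of infinite dimensional manifolds*, arXiv:0706.2554 (2007)

[Pi] D. Pickrell, *A survey of conformally invariant measures on $H^m(\Delta)$*, arXiv:math/0702672 (2007)

[PR] S. Paycha, S. Rosenberg, *Chern–Weil constructions on ΨDO bundles*, arXiv:math/0301185 (2003)

[PS] A. Pressley, G. Segal, *Loop groups*, Oxford University Press (1986)

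[Sh] M. Shubin, *Pseudodifferential operators and spectral theory*, Springer (1987)

[SW] M. Spera, T. Wurzbacher, *Differential geometry of Grassmannian embeddings of based loop groups*, Differential Geom. Appl. **13**, 43–75 (2000)
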